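\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pcb}[1]{\lVert#1\rVert_{p\mathrm{cb}}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fJ}{\mathcal{J}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fV}{\mathcal{V}}
\newcommand{\fW}{\mathcal{W}}
\newcommand{\fX}{\mathcal{X}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\ap}{\mathrm{A}_p}
\newcommand{\apg}{\mathrm{A}_p(G)}
\newcommand{\seg}{\mathrm{S}}
\newcommand{\sop}{\mathrm{S}_0^p}
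\newcommand{\sopg}{\mathrm{S}_0^p(G)}
\newcommand{\ptens}{\mathbin{\hat{\otimes}^p}}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Generating matrices for $p$-Feichtinger algebras]
{Generating matrices for the $p$-operator space structure
on $p$-Feichtinger Segal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\"Oztop and Spronk proved that the $p$-Feichtinger algebra $\sopg$ of a
locally compact group is a $p$-operator Segal algebra in the
Fig\`a-Talamanca--Herz algebra $\apg$, and that up to complete isomorphism it
does not depend on the compactly supported ideal used to build it. We give a
short proof, in which the matrix estimates are checked on explicit generating
matrices. It needs no weak* tensor products, weakly completely bounded maps,
infinite matrices or Gelfand theory. It also shows that every contractive
ideal yields a contractive Segal algebra, as those authors suspected.
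Their minimality theorems follow quickly, and so does their tensor product
formula, with no hypothesis on the groups.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Motivation and plan}
Feichtinger introduced the Segal algebra $\seg_0(G)$ of an abelian group in
\cite{feichtinger}. His theory of minimal homogeneous Banach spaces
\cite{feichtinger1} supplies an analogue $\sopg$ inside $\apg$, for every
locally compact group $G$ and $1<p<\infty$. Its elements are the absolutely
convergent sums of translates of members of a fixed compactly supported ideal
$\fI$. Spronk \cite{spronk} gave it an operator space structure when $p=2$.
\"Oztop and Spronk \cite{oztops} treated all $p$, using the $p$-operator spaces
developed by Daws \cite{daws}.

Their main theorem \cite[Thm.\ 2.3]{oztops} has two parts. First, $\sopg$ is a
contractive $p$-operator Segal algebra in $\apg$ when $\fI$ is one of certain
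special ideals $\Mp(K)$. Second, every non-zero compactly supported
$p$-operator Segal ideal gives the same $p$-operator Segal algebra, up to
complete isomorphism. (Numbering and comparisons refer to the arXiv version of
that paper.) For the first part they represent the dual of $\sopg$ as a
weak*-closed space of operators and construct a co-action into a weak* tensor
product. For the second they develop weakly completely bounded maps, and apply
the open mapping theorem to spaces of infinite matrices.

Our proof rests on the observation that each space involved has the largest
matrix norms, among those computed by maps into finite matrices, for which an
explicit set of matrices is contractive. Complete boundedness of linear and
bilinear maps can then be tested on that set (Lemma \ref{lem:test}). For
$\apg$ and $\Mp(K)$ the set consists of matrices built from disjoint step
functions, and the test is H\"older's inequality. For $\sopg$ it consists of
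translates of contractive matrices over $\fI$, and each part of the theorem
becomes a one-line estimate. The outcome is Theorem \ref{theo:main}. It
includes the contractivity statement left open after
\cite[Thm.\ 2.3]{oztops}, and its proof uses no result of that paper.

Several ingredients are borrowed. The closest earlier argument is Spronk's for
$p=2$ \cite[Thm.\ 2.2]{spronk}. Moving a multiplier past a translation, and
comparing two ideals by means of a local unit, both occur there and again in
\cite[Thm.\ 2.3, Rem.\ 2.4]{oztops}. Local units go back to Feichtinger's work
in this setting. Formula (\ref{eq:herz}) is the classical one behind Herz's
theorem that $\apg$ is an algebra \cite{herz}, and compression to step functions
is used in \cite[Prop.\ 4.4, Lem.\ 5.1]{daws}. Generating sets are modelled on
the absolutely matrix convex hulls of \cite{effrosw}, although we need no
separation theorem.

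The proof of the main theorem ends with Section \ref{ssec:construction}.
Sections \ref{ssec:lone} and \ref{sec:tensor} give applications.

\subsection{$p$-Operator spaces}
Fix $1<p<\infty$, with conjugate index $p'$, and let
$\mat_n=\mathcal{B}(\ell^p_n)$. We follow \cite{daws}, but write ``completely
bounded'' for ``$p$-completely bounded''. All matrices are finite and square,
and $\norm{v}_\fV$ denotes the norm of a matrix $v$ over $\fV$. Linear and
bilinear maps act on matrices by
\[
T(v)=[Tv_{ij}],\qquad b(v,w)=[b(v_{ij},w_{kl})]_{(i,k),(j,l)}.
\]
In particular, the product $vw$ of two matrices of functions means
$[v_{ij}w_{kl}]$. Reordering the indices does not affect norms. We quote two
basic facts from \cite[\S4]{daws}.

\smallskip
{\bf (A)} Bounded functionals on a $p$-operator space $\fV$ are completely
bounded with the same norm, and $\fV^*$ is a $p$-operator space via
$\mat_m(\fV^*)=\mathcal{CB}_p(\fV,\mat_m)$.

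{\bf (B)} A bilinear map $b$ from $\fV\times\fW$ to a complete $p$-operator
space extends to the projective tensor product $\fV\ptens\fW$, with completely
bounded norm at most $C$, if and only if $\norm{b(v,w)}\leq C\norm{v}\norm{w}$
for all matrices $v,w$. In particular $\norm{v\otimes w}\leq\norm{v}\norm{w}$.

\smallskip
Let $\fV$ be a Banach space whose dual is a $p$-operator space. The
{\em dual structure} $\fV_D$ is the one inherited from $\fV^{**}$. It has the
original norm on $1\times1$ matrices, and in general
\begin{equation}\label{eq:dual}
\norm{v}_{\fV_D}=\sup\{\norm{\vphi(v)}:m\geq1,\
\vphi\in\mat_m(\fV^*),\ \norm{\vphi}\leq1\}.
\end{equation}
The spaces $\ell^1(G)$ and $\bl^1(G)$ carry the maximal structure of
\cite{oztopsM}, in which $\vphi$ ranges over all contractions into $\mat_m$.
Thus their bounded maps into $\mat_m$ are completely bounded with the same norm.

\subsection{Generating sets}
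Let $\fE$ be a set of matrices, of various sizes, over a $p$-operator space
$\fV$. Let $\fE^\circ$ be the set of bounded linear maps $\vphi:\fV\to\mat_m$,
$m\geq1$, with $\norm{\vphi(E)}\leq1$ for all $E$ in $\fE$. We say that $\fE$
{\em generates} $\fV$ if
\[
\norm{v}=\sup\{\norm{\vphi(v)}:\vphi\in\fE^\circ\}
\quad\text{for every matrix $v$ over $\fV$.}
\]
The members of $\fE$ then have norm at most $1$, and $\fE^\circ$ is the set of
complete contractions into the spaces $\mat_m$. For example, $\bl^1(G)$ is
generated by its unit ball.

\begin{lemma}\label{lem:test}
Let $\fV,\fW,\fX$ be generated by $\fE,\fF,\fG$, and let $C>0$.

{\bf (i)} If $T:\fV\to\fX$ is bounded and linear, and $\norm{T(E)}\leq C$ for
all $E\in\fE$, then $\pcb{T}\leq C$.

{\bf (ii)} If $b:\fV\times\fW\to\fX$ is bounded and bilinear, and
$\norm{b(E,F)}\leq C$ for all $E\in\fE$ and $F\in\fF$, then
$\norm{b(v,w)}\leq C\norm{v}\norm{w}$ for all matrices $v,w$.
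\end{lemma}

\begin{proof}
It suffices to prove the estimates after composing with $\psi\in\fG^\circ$.

{\bf (i)} The map $C^{-1}\psi\circ T$ lies in $\fE^\circ$.

{\bf (ii)} For $F\in\fF$, the map $C^{-1}\psi(b(\cdot,F))$ lies in $\fE^\circ$.
So $\norm{\psi(b(v,F))}\leq C\norm{v}$ for every matrix $v$. For $v\neq0$ this
says that $(C\norm{v})^{-1}\psi(b(v,\cdot))$ lies in $\fF^\circ$. Hence
$\norm{\psi(b(v,w))}\leq C\norm{v}\norm{w}$.
\end{proof}

\subsection{$p$-Operator Segal algebras}
Let $\fA$ be a Banach algebra with a $p$-operator space structure. A
{\em $p$-operator Segal ideal} in $\fA$ is a left ideal $\fI$, with its own
complete $p$-operator space structure, for which there are constants
$c_\fI,C_\fI>0$ such that
\begin{equation}\label{eq:segal}
\norm{u}_\fA\leq c_\fI\norm{u}_\fI,\qquad
\norm{au}_\fI\leq C_\fI\norm{a}_\fA\norm{u}_\fI
\end{equation}
for all matrices $a$ over $\fA$ and $u$ over $\fI$. It is {\em contractive} if
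both constants may be taken to be $1$, and it is a {\em $p$-operator Segal
algebra} if it is dense. By (B), these are the definitions of \cite{oztops}.
Using only $1\times1$ matrices gives the notion of a Segal algebra in $\fA$.

\section{Construction of the $p$-Feichtinger Segal algebra}

\subsection{The ideals $\Mp(K)$}
Let $G$ be a locally compact group with a left Haar measure. Write
$s\ast f(x)=f(s^{-1}x)$ and $s\cdot f(x)=f(xs)$, and put
\[
P(\xi\otimes\eta)(s)=\int_G\xi(x)\eta(s^{-1}x)\,dx
\qquad(\xi\in\bl^{p'}(G),\ \eta\in\bl^p(G)).
\]
Let $K$ be either $G$ or a compact subset of positive measure. The space
$\Mp(K)$ is the image under $P$ of the Banach space projective tensor product
$\bl^{p'}(K)\otimes^\gamma\bl^p(K)$, with the quotient norm, and $\apg=\Mp(G)$.
It is non-zero, its norm dominates the uniform norm, and its elements vanish
off $KK^{-1}$.

A bounded map $\vphi=[\vphi_{\mu\nu}]:\Mp(K)\to\mat_m$ defines an operator
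$T_\vphi$ on $\bl^p(K;\ell^p_m)$ by
\[
\langle X,T_\vphi Y\rangle=\sum_{\mu,\nu=1}^m
\vphi_{\mu\nu}(P(X_\mu\otimes Y_\nu)).
\]
As in \cite{daws,oztops}, we norm $\mat_m(\Mp(K)^*)$ by $\norm{T_\vphi}$ and
give $\Mp(K)$ the dual structure.

Call a finite family $(\xi_i)$ in an $\bl^r$-space an {\em $r$-system} if its
members have norm at most $1$ and $\xi_i\xi_{i'}=0$ for $i\neq i'$. Then
$\norm{\sum_i\alpha_i\xi_i}_r\leq\norm{\alpha}_r$ for scalars $\alpha_i$.
A {\em step function} on $K$ is a simple Borel function vanishing off a compact
subset of $K$. A {\em step matrix} over $K$ is a matrix
$[P(\xi_i\otimes\eta_j)]$, where $(\xi_i)$ is a $p'$-system and $(\eta_j)$ is a
$p$-system of step functions on $K$.

\begin{lemma}\label{lem:step}
We have $\norm{T_\vphi}=\sup_E\norm{\vphi(E)}$, where $E$ runs over the step
matrices over $K$. Hence these matrices generate $\Mp(K)$.
\end{lemma}

\begin{proof}
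Given $E=[P(\xi_i\otimes\eta_j)]$ and scalar vectors $\alpha=(\alpha_{\mu i})$,
$\beta=(\beta_{\nu j})$, put $X_\mu=\sum_i\alpha_{\mu i}\xi_i$ and
$Y_\nu=\sum_j\beta_{\nu j}\eta_j$. Then
\[
\langle\alpha,\vphi(E)\beta\rangle=\langle X,T_\vphi Y\rangle,\qquad
\norm{X}_{p'}\leq\norm{\alpha}_{p'},\qquad\norm{Y}_p\leq\norm{\beta}_p.
\]
Every pair $X,Y$ with step function entries arises in this way with equality of
norms: take for $\xi_i$ and $\eta_i$ the normalised indicator functions of the
non-null cells of a partition on which all the entries are constant. Such pairs
are dense, which proves the formula. Now apply (\ref{eq:dual}).
\end{proof}

We have $s\ast P(\xi\otimes\eta)=P((s\ast\xi)\otimes\eta)$ and
$s\cdot P(\xi\otimes\eta)=P(\xi\otimes(s\ast\eta))$. So left and right
translations act continuously and isometrically on $\apg$, and permute the step
matrices over $G$. By Lemma \ref{lem:test} they are complete isometries.

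\begin{proposition}\label{prop:mpk}
$\Mp(K)$ is a contractive $p$-operator Segal ideal in $\apg$. In particular,
$\apg$ is a completely contractive Banach algebra.
\end{proposition}

\begin{proof}
The inclusion into $\apg$ is contractive and takes step matrices to step
matrices, so it is completely contractive by Lemma \ref{lem:test} (i).

Let $E=[P(\xi_i\otimes\eta_j)]$ and $F=[P(\xi'_k\otimes\eta'_l)]$ be step
matrices over $K$ and $G$, respectively. By left invariance of Haar measure,
the functions
\[
\xi_{ik}(x,z)=\xi_i(x)\xi'_k(xz),\qquad\eta_{jl}(x,z)=\eta_j(x)\eta'_l(xz)
\]
form a $p'$-system and a $p$-system on $K\times G$. Substituting $y=xz$ in
$F_{kl}(s)=\int\xi'_k(y)\eta'_l(s^{-1}y)\,dy$ gives, pointwise on $G$,
\begin{equation}\label{eq:herz}
E_{ij}F_{kl}=\int_GP\bigl(\xi_{ik}(\cdot,z)\otimes\eta_{jl}(\cdot,z)\bigr)\,dz.
\end{equation}
The integrand is a continuous, compactly supported function of $z$ with values
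in $\Mp(K)$, so the integral converges in that space. Let
$\norm{T_\vphi}\leq1$. Given scalar vectors $\alpha,\beta$, put
$X_\mu=\sum_{i,k}\alpha_{\mu ik}\xi_{ik}$ and
$Y_\nu=\sum_{j,l}\beta_{\nu jl}\eta_{jl}$. By (\ref{eq:herz}) and H\"older's
inequality,
\[
|\langle\alpha,\vphi(EF)\beta\rangle|
=\Bigl|\int_G\langle X(\cdot,z),T_\vphi Y(\cdot,z)\rangle\,dz\Bigr|
\leq\norm{X}_{p'}\norm{Y}_p\leq\norm{\alpha}_{p'}\norm{\beta}_p.
\]
Thus $\norm{EF}_{\Mp(K)}\leq1$.

Since step functions are dense, each element of the open unit ball of $\Mp(K)$
is a sum $\sum_n\lambda_nE_n$ of $1\times1$ step matrices with
$\sum_n|\lambda_n|<1$. The same holds in $\apg$. Multiplying two such series
shows that the pointwise product is a bounded map $\apg\times\Mp(K)\to\Mp(K)$.
Lemma \ref{lem:test} (ii) completes the proof.
\end{proof}

\subsection{The construction and its independence of the ideal}
\label{ssec:construction}
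We first produce local units. This is usually done through the regularity and
the spectrum of $\apg$ (compare \cite[Cor.\ 1.5]{spronk}), but a geometric
series is enough. Note that $\apg$ is closed under complex conjugation and that
its compactly supported elements are dense.

\begin{lemma}\label{lem:unit}
Let $\fL$ be a non-zero ideal in $\apg$, not necessarily closed, which is
invariant under left translations. For each compact $\Omega\subset G$ there is
$e$ in $\fL$ with $e=1$ on $\Omega$. Hence $\fL$ contains all compactly
supported elements of $\apg$, and is dense.
\end{lemma}

\begin{proof}
Choose $u\in\fL$ and a compactly supported $w\in\apg$ with $wu\neq0$. Let
$g\in\fL$ be the multiple of $|wu|^2$ with $\int_Gg(s^{-1})\,ds=1$. The
$\apg$-valued integral
\[
h=\int_{\Omega(\supp g)^{-1}}s\ast g\,ds
\]
lies in the closure of $\fL$, and $h(x)=\int_Gg(s^{-1}x)\,ds=1$ for $x$ in
$\Omega$. Take $f\in\fL$ with $\norm{h-f}_{\ap}<1$. Then
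$e=f+f\sum_{n\geq1}(h-f)^n$ belongs to $\fL$, and on $\Omega$ it equals
$f/(1-h+f)=1$. Finally, $v=ve\in\fL$ for any $v\in\apg$ supported in $\Omega$.
\end{proof}

Let $\fI$ be a non-zero $p$-operator Segal ideal in $\apg$ which is
{\em compactly supported}: all its elements vanish off one compact set, the
smallest of which is denoted $\supp\fI$. Following \cite{oztops}, define
\[
Q_\fI:\ell^1(G)\ptens\fI\to\apg,\qquad Q_\fI(\delta_s\otimes u)=s\ast u.
\]
Give $\ran Q_\fI$ the quotient structure, and let $\seg_\fI=(\ran Q_\fI)_D$.

\begin{lemma}\label{lem:gen}
The space $\seg_\fI$ consists of the sums $\sum_ss\ast u_s$ with
$\sum_s\norm{u_s}_\fI<\infty$, normed by the infimum of the latter quantity.
It is generated by the matrices $s\ast u$, where $s\in G$ and $u$ is a matrix
over $\fI$ with $\norm{u}_\fI\leq1$.
\end{lemma}

\begin{proof}
Let $\psi_s:\fI\to\mat_m$, $s\in G$, be complete contractions. For a fixed
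matrix $u$ over $\fI$, the map $\delta_s\mapsto\psi_s(u)$ has norm at most
$\norm{u}_\fI$ on $\ell^1(G)$, hence also completely bounded norm at most
$\norm{u}_\fI$. By (B), $\delta_s\otimes u\mapsto\psi_s(u)$ extends to a
complete contraction on $\ell^1(G)\ptens\fI$. Every complete contraction into
$\mat_m$ has this form, since $\norm{\delta_s\otimes u}\leq\norm{u}_\fI$.

For $m=1$, this and (A) show that a finite sum $\sum_s\delta_s\otimes u_s$ has
norm $\sum_s\norm{u_s}_\fI$. So $\ell^1(G)\ptens\fI=\ell^1(G;\fI)$ as a Banach
space, $Q_\fI$ is bounded, and the first assertion follows. A bounded map
$\vphi:\ran Q_\fI\to\mat_m$ is completely contractive for the quotient
structure exactly when $\vphi\circ Q_\fI$ is, that is, exactly when each map
$u\mapsto\vphi(s\ast u)$ is. Now apply (\ref{eq:dual}).
\end{proof}

In particular $\norm{s\ast u}_{\seg_\fI}\leq\norm{u}_\fI$ for every matrix $u$
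over $\fI$. Left translations are isometries of $\seg_\fI$ which permute the
generators, so they are complete isometries.

\begin{theorem}\label{theo:main}
Let $\fI$ and $\fJ$ be non-zero compactly supported $p$-operator Segal ideals
in $\apg$.

{\bf (i)} $\seg_\fI$ is a $p$-operator Segal algebra in $\apg$, and satisfies
(\ref{eq:segal}) with the same constants as $\fI$. So it is contractive whenever
$\fI$ is, and in particular when $\fI=\Mp(K)$ for a compact set $K$ of positive
measure.

{\bf (ii)} $\seg_\fI=\seg_\fJ$, and the identity map is a complete isomorphism.
\end{theorem}

\begin{proof}
{\bf (i)} For $s$ in $G$, and matrices $a$ over $\apg$ and $u$ over $\fI$, we
have $\norm{s\ast u}_{\ap}\leq c_\fI\norm{u}_\fI$ and
\[
\norm{a\,(s\ast u)}_{\seg_\fI}
=\norm{s\ast((s^{-1}\ast a)\,u)}_{\seg_\fI}
\leq C_\fI\norm{a}_{\ap}\norm{u}_\fI.
\]
Summing the $1\times1$ case over $s$ shows that $\seg_\fI$ is an ideal, with
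bounded inclusion and bounded module action. Lemma \ref{lem:test} then gives
(\ref{eq:segal}). Density follows from Lemma \ref{lem:unit}, and the last
assertion from Proposition \ref{prop:mpk}.

{\bf (ii)} Let $\Omega$ be compact, and use Lemma \ref{lem:unit} to choose
$e\in\seg_\fI$ equal to $1$ on $\Omega$. For any matrix $v$ over $\apg$
supported in $\Omega$, part (i) gives
\begin{equation}\label{eq:local}
\norm{s\ast v}_{\seg_\fI}=\norm{(s\ast v)(s\ast e)}_{\seg_\fI}
\leq C_\fI\norm{e}_{\seg_\fI}\norm{v}_{\ap}.
\end{equation}
Take $\Omega=\supp\fJ$. Summing the $1\times1$ case shows that
$\seg_\fJ\subset\seg_\fI$ boundedly. By Lemma \ref{lem:test} (i), this inclusion
has completely bounded norm at most $c_\fJC_\fI\norm{e}_{\seg_\fI}$.
Now exchange $\fI$ and $\fJ$.
\end{proof}

The common space is the {\em $p$-Feichtinger algebra} $\sopg$.

\subsection{The $p$-Feichtinger algebra inside $\bl^1(G)$}\label{ssec:lone}
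A Segal algebra in $\bl^1(G)$ is understood here in the classical sense: a
dense, continuously embedded Banach space on which left translations act
continuously and isometrically. It is {\em pseudo-symmetric} if right
translations also act continuously on it. We recover
\cite[Thms.\ 2.5, 2.6 (i), 2.7]{oztops}. The argument for minimality is in the
spirit of \cite{feichtinger1}.

\begin{theorem}\label{theo:lone}
{\bf (i)} $\sopg$ is a pseudo-symmetric $p$-operator Segal algebra in
$\bl^1(G)$. The right translations by elements of any compact set are uniformly
completely bounded on it.

{\bf (ii)} Let $B$ be either a left translation invariant Segal algebra in
$\apg$ in which each orbit $G\ast u$ is bounded, or a Segal algebra in
$\bl^1(G)$ closed under pointwise multiplication by $\apg$. Then
$\sopg\subset B$.
\end{theorem}

\begin{proof}
Write $\sopg=\seg_\fI$.

{\bf (i)} Let $t$ range over a compact set $V$, and let $s\ast u$ be a
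generator. Then $t\cdot(s\ast u)=s\ast(t\cdot u)$, and $t\cdot u$ is supported
in $(\supp\fI)V^{-1}$. So (\ref{eq:local}) and Lemmas \ref{lem:gen} and
\ref{lem:test} give the uniform bound. By (\ref{eq:local}) again, both
translation actions are continuous at compactly supported functions. These are
dense in $\sopg$, so both actions are continuous.

A contraction $\vphi:\bl^1(G)\to\mat_m$ is integration against a function with
values in the unit ball of $\mat_m$. Point evaluations on $\apg$ are completely
contractive by (A). So for a generator $s\ast u$,
\[
\norm{\vphi(s\ast u)}\leq\int_G\norm{u(s^{-1}x)}\,dx\leq c_\fI\,|\supp\fI|,
\]
where $|\cdot|$ is Haar measure. Hence $\sopg\subset\bl^1(G)$ boundedly, and
then completely boundedly. It is dense, as it contains $C_c(G)\ast C_c(G)$.
Finally, let $v$ be a matrix over $\sopg$ and $\vphi:\sopg\to\mat_m$ a complete
contraction. The map $f\mapsto\vphi(f\ast v)=\int f(s)\vphi(s\ast v)\,ds$ has
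norm, and hence completely bounded norm, at most $\norm{v}$ on $\bl^1(G)$.
Thus $\norm{f\ast v}\leq\norm{f}\norm{v}$ for all matrices $f$ and $v$.

{\bf (ii)} The space $\fL=B\cap\apg$ is a left translation invariant ideal in
$\apg$. It is clearly non-zero in the first case. In the second, multiplication
by a suitable element of $\apg$ gives a non-zero compactly supported $f\in B$.
For suitable $\xi,\xi'\in C_c(G)$, the function $\xi\ast\xi'\ast f$ is non-zero
and lies both in $B$ and in $C_c(G)\ast C_c(G)\subset\apg$.

Choose $e\in\fL$ equal to $1$ on $\supp\fI$. The maps $a\mapsto s\ast(ae)$,
$s\in G$, are uniformly bounded from $\apg$ to $B$. In the first case this is
because $s\ast(ae)=(s\ast a)(s\ast e)$. In the second, $a\mapsto ae$ has closed
graph and left translations are isometric. Since $u=ue$ for $u$ in $\fI$, each
series in Lemma \ref{lem:gen} converges absolutely in $B$. Its sum there is the
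same function, as $B$ embeds continuously in $\apg$ or in $\bl^1(G)$.
\end{proof}

\section{A functorial property: tensor products}\label{sec:tensor}

The following formula is due to Spronk \cite{spronk} for $p=2$. For general $p$
it appears in \cite[Thm.\ 3.1]{oztops}, where injectivity is obtained on the
assumption that $\apg\ptens\ap(H)\to\ap(G\times H)$ is injective. That
assumption can be dropped.

\begin{theorem}
Let $K\subset G$ and $L\subset H$ be compact sets of positive measure in
locally compact groups. Build $\sopg$, $\sop(H)$ and $\sop(G\times H)$ from
$\Mp(K)$, $\Mp(L)$ and $\Mp(K\times L)$. Then $u\otimes v\mapsto u\times v$,
where $(u\times v)(x,y)=u(x)v(y)$, extends to a bijective complete contraction
\[
j:\sopg\ptens\sop(H)\to\sop(G\times H)
\]
whose adjoint is a complete isometry.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:step} and \ref{lem:gen}, each of the three algebras is
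generated by the left translates of the corresponding step matrices. If $E$ and
$F$ are step matrices over $K$ and $L$, then $E\times F$ is one over
$K\times L$, and $(s\ast E)\times(t\ast F)=(s,t)\ast(E\times F)$. Summing the
$1\times1$ case shows that $(u,v)\mapsto u\times v$ is bounded. So $j$ is a
complete contraction, by Lemma \ref{lem:test} (ii) and (B).

Suppose that $\vphi:\sop(G\times H)\to\mat_m$ is bounded and $\vphi\circ j$ is
completely contractive. Then $\norm{\vphi((s,t)\ast(E\times F))}\leq1$ for all
$s,t,E,F$. Indicator functions of rectangles span a dense subspace of
$\bl^r(K\times L)$ for $r=p,p'$, so the proof of Lemma \ref{lem:step} works with
the matrices $E\times F$ alone. Thus each map $w\mapsto\vphi((s,t)\ast w)$ is
completely contractive on $\Mp(K\times L)$, and $\vphi$ is completely
contractive. Hence $j^*$ is a complete isometry, and $j$ is surjective.

For injectivity, let $g\geq0$ be a compactly supported element of $\apg$ with
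$\int g(t^{-1})\,dt=1$, and put
\[
\rho_gu=u\ast g=\int_Gg(t^{-1})\,(t\cdot u)\,dt\qquad(u\in\sopg).
\]
Let $\supp g$ shrink to the identity, as it can for multiples of
$P(1_V\otimes1_V)$. By Theorem \ref{theo:lone} (i), the maps $\rho_g$ are
uniformly completely bounded and converge strongly to the identity map. Define
$\rho_h$ on $\sop(H)$ likewise. Then $(\rho_g\otimes\rho_h)\omega\to\omega$ for
every $\omega$ in $\sopg\ptens\sop(H)$. Moreover
\[
(\rho_g\otimes\rho_h)\omega
=\int_{G\times H}(j\omega)(x,y)\;(x\ast g)\otimes(y\ast h)\,d(x,y).
\]
Indeed, this holds for elementary tensors, and both sides are continuous in
$\omega$ because $\sop(G\times H)$ embeds boundedly in $\bl^1(G\times H)$.
So $j\omega=0$ forces $\omega=0$.
\end{proof}

\section{Discussion}

Lemma \ref{lem:test} requires the norms of the target to be computed by maps
into the spaces $\mat_m$. This holds for dual structures, and so for $\sopg$ as
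defined in \cite{oztops}. We have not shown it for the quotient structure on
$\ran Q_\fI$ or for $\sopg\ptens\sop(H)$. In particular, we do not claim that
$j^{-1}$ is completely bounded. The restriction and averaging theorems of
\cite{oztops} are not treated here.

\end{document}
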